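\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Low}{\mathbb{L}}
\newcommand{\Poly}{\mathbb{P}}
\newcommand{\cand}{\mathcal{C}}
\newcommand{\Ls}{\Lambda^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\bar a}
\newcommand{\cs}{\bar\sigma}

\begin{document}

\title{Near-best adaptive least squares on lower sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a greedy algorithm that selects a lower, i.e.\ downward closed, index set for polynomial least-squares approximation from a given sample. An index that cannot be adopted yet requests its missing predecessors and is penalized for each request. For every stable sample and all data, the selected set has at most $(1+\eps)n$ elements and its squared error is at most $C/\eps$ times the best one for lower sets with $n$ elements. This answers a question of Cohen, Migliorati, and Nobile. The cost is polynomial in fixed dimension and quasi-polynomial in general. On independent samples, an essential improvement would give faster algorithms for sparse noisy parities, whereas additional evaluations make the cost polynomial in the dimension.
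\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

A common way to approximate a function of many variables from point values is to choose a finite set of multi-indices and to fit a polynomial with these exponents by least squares. Which sets are good depends on the function, and so one tries to build the set from the data. This is a basic task in the numerical treatment of parametric differential equations \cite{CD}. The set is usually required to be \emph{lower}: together with an index, it contains all componentwise smaller ones. This makes the polynomial space independent of the univariate basis and limits the number of samples needed for a stable fit.

For the purpose of this introduction, let $y^1,\dots,y^m$ be independent and uniformly distributed in $[-1,1]^d$. Write $E(\Lambda)$ for the mean squared residual of the fit on the index set $\Lambda$, and $\sigma_n$ for its minimum over all lower sets with at most $n$ elements. Cohen, Migliorati, and Nobile \cite{CMN} proved that a minimizing set yields an accuracy comparable to that of best $n$-term approximation on lower sets. Finding it by exhaustive search is prohibitive, and they pose the design of a fast algorithm for selecting near-optimal sets as an open problem. In the terminology of tree approximation \cite{BD}, the task is to compute a lower set $\Lambda$ with
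\begin{equation}
\label{goal}
 E(\Lambda)\le C_1\sigma_n
 \quad\text{and}\quad
 \#\Lambda\le C_2n,
\end{equation}
where $C_1$ and $C_2$ do not depend on $n$, $d$, or the data.

Two families of methods are in use. The first one enlarges the current set by adjacent indices \cite{GG,CCS,Mig}. It cannot see a large coefficient behind vanishing ones and lacks guarantees like \eqref{goal}; cf.\ \cite[\S1.3]{ABDM}. The second one is compressed sensing \cite{RW,CDTW,ABDM}; see \cite{ABG,KU} for recent error bounds and \cite{CIV} for a sublinear-time method. It yields accurate polynomials, but their supports need not be lower, unless one resorts to a best approximation on lower sets as a subroutine. One may of course complete a support by adding all missing predecessors. Yet $n$ indices, each of which lies in some lower set of size $n$, can have a completion of size $n^2-n+1$.

An analogous loss, in that case by a constant, occurs when a mesh is completed to a conforming one. Binev, Fierro, and Veeser \cite{BFV} removed it by penalizing the cell that requests a subdivision instead of the cells that undergo it. We carry this idea over to least squares, where the error is not a sum of local contributions. The resulting algorithm works as follows:
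\begin{itemize}
\item It adds one index at a time, never removes one, and keeps the set lower.
\item Any index that correlates with the residual may request a missing predecessor, however far it is from the current set. The requesting index pays for this with a lower priority.
\item It uses only the given sample and no information on the size of $\sigma_n$.
\end{itemize}
If $0<\eps\le1$ and $m\ge C\eps^{-1}n^2\log^5(dn)$, then, with high probability and simultaneously for all data, its output satisfies
\begin{equation*}
 E(\Lambda)\le C\eps^{-1}\sigma_n
 \quad\text{and}\quad
 \#\Lambda\le(1+\eps)n.
\end{equation*}
With a larger sample, a second pass brings the constants arbitrarily close to those of tree approximation \cite{Bi}. To our knowledge, \eqref{goal} was previously guaranteed only for methods involving a search through all lower sets.

The cost is polynomial in $n$ for fixed $d$, and it is $d^{O(\log n)}$ for $n\le d$. We supplement this by two results. First, a selection from independent samples at cost $d^{o(\log n)}$ would contradict the conjectured hardness of learning sparse noisy parities. Second, this obstruction disappears if the function may be evaluated at further points. A variant of the algorithm is then near best in $L^2$ for every square-integrable function, needs $O(n^2\log^7(dn))$ evaluations for fixed $\eps$, and has cost polynomial in both $n$ and $d$.

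Section~\ref{S:selection} fixes the setting, presents the algorithm, and proves \eqref{goal}. The two results on the cost in high dimension are the subject of \S\ref{S:cost}. The letter $C$ denotes absolute constants, and we have not tried to optimize the explicit ones.

\section{Greedy selection of lower sets}
\label{S:selection}

\subsection{A least-squares setup for lower sets}
\label{S:setup}

Let $\rho_1$ be a probability measure on $[-1,1]$ with orthonormal polynomials $\psi_0=1,\psi_1,\dots$, and let $\rho$ be its $d$-fold product. The norm of $L^2(\rho)$ is $\|\cdot\|$. For $\nu\in\N_0^d$ and finite $S\subset\N_0^d$, we set
\begin{gather*}
 \Psi_\nu(y):=\prod_{j=1}^d\psi_{\nu_j}(y_j),
 \qquad
 \Poly_S:=\operatorname{span}\{\Psi_\nu\mid\nu\in S\},
\\
 w_\nu:=\max_{[-1,1]^d}\Psi_\nu^2\ge1,
 \qquad
 w(S):=\sum_{\nu\in S}w_\nu.
\end{gather*}
A set $\Lambda\subset\N_0^d$ is \emph{lower} if $\nu\in\Lambda$ and $\alpha\le\nu$ imply $\alpha\in\Lambda$. Unions and intersections of lower sets are lower. We write $\Low_n$ for the family of lower sets with at most $n$ elements, including the empty one, and $K_n:=\max_{\Lambda\in\Low_n}w(\Lambda)\geq n$.

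\begin{example}[Legendre and Chebyshev polynomials]
\label{E:bases}
We have $K_n\le n^2$ for the uniform measure and $K_n\le n^{\ln3/\ln2}$ for the arcsine measure, irrespective of $d$; see \cite[Lemma~1]{CMN}.
\end{example}

We fix $n\ge2$, $\eps\in(0,1]$, and a number $K\ge K_{2n}$. The union of all sets in $\Low_n$ is the hyperbolic cross
\begin{equation*}
 H=H_n:=\Big\{\nu\in\N_0^d\;\Big|\;\prod_{j=1}^d(\nu_j+1)\le n\Big\}.
\end{equation*}
Every $\nu\in H$ has $w_\nu\le K$ and at most $\log_2n$ nonzero entries, all smaller than $n$. Together with a bound recalled in \cite[\S3.2]{CMN}, this gives
\begin{equation}
\label{cardH}
 \#H\le\min\big\{(dn)^{\log_2n},\;n(1+\ln n)^{d-1}\big\}.
\end{equation}

A sample $y^1,\dots,y^m$ defines the form $\langle g,h\rangle_m:=\frac1m\sum_{i}g(y^i)h(y^i)$ and the seminorm $\|\cdot\|_m$. Let $\Pi_Sh$ be a minimizer of $\|h-v\|_m$ over $v\in\Poly_S$. For a real-valued target function $u$, the \emph{error} and the \emph{best error} are
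\begin{equation*}
 E(\Lambda):=\|u-\Pi_\Lambda u\|_m^2
 \quad\text{and}\quad
 \sigma_n:=\min_{\Lambda\in\Low_n}E(\Lambda).
\end{equation*}

Our only assumption concerns the Gram matrices $G_S:=(\langle\Psi_\alpha,\Psi_\nu\rangle_m)_{\alpha,\nu\in S}$. Given $0<\delta\le\frac12$, the sample is \emph{$(W,\delta)$-stable} if
\begin{equation}
\label{stable}
 \|G_S-I\|_{2\to2}\le\delta
 \quad\text{for all $S\subseteq H$ with $w(S)\le W$}.
\end{equation}
For such $S$, all $v\in\Poly_S$, and all $h$, we then have
\begin{gather}
\label{equiv}
 (1-\delta)\|v\|^2\le\|v\|_m^2\le(1+\delta)\|v\|^2,
\\
\label{bessel}
 (1-\delta)\|\Pi_Sh\|_m^2
 \le\sum_{\nu\in S}\langle h,\Psi_\nu\rangle_m^2
 \le(1+\delta)\|\Pi_Sh\|_m^2.
\end{gather}
Indeed, $\|\Pi_Sh\|_m^2=c^TG_S^{-1}c$ with $c_\nu=\langle h,\Psi_\nu\rangle_m$. Condition \eqref{stable} is the weighted restricted isometry property. By Rauhut and Ward \cite[Theorem~5.2]{RW}, $m$ independent points with law $\rho$ satisfy it with probability at least $1-\beta$ as soon as
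\begin{equation}
\label{samples}
 m\ge C\delta^{-2}W\max\{\log^3(W)\log(\#H),\,\log(1/\beta)\}.
\end{equation}

When counting operations, we assign unit cost to real arithmetic, comparisons, random draws, and evaluations of $u$ or $\psi_i$.

\subsection{Selection algorithm with requests}
\label{S:algo}

Suppose that finitely many indices $\nu$ carry a \emph{gain} $a_\nu>0$, that $a_\nu=0$ for all others, and write
\begin{equation*}
 a(S):=\sum_{\nu\in S}a_\nu,
 \qquad
 \rest(S):=\sum_{\nu\notin S}a_\nu.
\end{equation*}
We wish to enlarge a lower set $\Lambda$ such that $\rest(\Lambda)$ becomes small. An index with large gain may have many missing predecessors, and these may or may not be shared with other profitable indices.

In \cite[\S2.2]{BFV}, a marked cell that is not ready for subdivision triggers one necessary subdivision elsewhere. The reciprocal of its indicator then grows by the reciprocal of its local error. With the gain in place of the local error, an index that has made $\pi_\nu$ requests thus has the indicator
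\begin{equation*}
 \mu(\nu):=\frac{a_\nu}{1+\pi_\nu}.
\end{equation*}
Accordingly, a \emph{request} is the following step, which is possible whenever $\rest(\Lambda)>0$:
\begin{itemize}
\item mark some $\nu\notin\Lambda$ with maximal $\mu(\nu)$;
\item add a minimal element of $\{\alpha\mid\alpha\le\nu\}\setminus\Lambda$ to $\Lambda$;
\item increase $\pi_\nu$ by one.
\end{itemize}
The new set is again lower. A minimal element is found by decreasing entries of $\nu$ for as long as the result stays outside $\Lambda$.

As gains we take squared correlations with the current residual. Since the $\Psi_\nu$ are not orthogonal on the sample, these are reliable only on sets of bounded weight and only up to a fraction of the current error. Algorithm~\ref{A:select} therefore proceeds in \emph{rounds}, each of which renews the gains and forgets the previous requests.

\begin{algorithm}
\caption{Selection of a lower set}
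\label{A:select}
\begin{algorithmic}[1]
\Require sample, values of $u$, and $n$, $\eps$, $K$
\State $\Lambda\gets\emptyset$
\Loop
 \State $r\gets u-\Pi_\Lambda u$; \textbf{if} $E(\Lambda)=0$ \textbf{then return} $\Lambda$
 \State $\cand\gets H$ \label{l:cand} \Comment{candidates}
 \State compute $b_\nu:=\langle r,\Psi_\nu\rangle_m$ for $\nu\in\cand$ and sort $\cand$ by decreasing $b_\nu^2/w_\nu$
 \State $S\gets$ shortest initial segment with $w(S)\ge K$, or $\cand$ if there is none \label{l:S}
 \State $a_\nu\gets b_\nu^2$ for $\nu\in S$, $a_\nu\gets0$ otherwise, $A\gets a(S)$, $\pi\gets0$
 \State \textbf{if} $A<E(\Lambda)/4$ \textbf{then return} $\Lambda$ \label{l:gain} \Comment{gain test}
 \While{$\rest(\Lambda)>A/2$}
  \State \textbf{if} $\#\Lambda+1>(1+\eps)n$ \textbf{then return} $\Lambda$ \Comment{size test}
  \State perform a request
 \EndWhile
\EndLoop
\end{algorithmic}
\end{algorithm}

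We record some properties that hold for any choice of $\cand\subseteq H$ in line~\ref{l:cand}. At all times, $\Lambda\subseteq H$ and $\Lambda\in\Low_{2n}$, whence $w(\Lambda)\le K$. Every completed round adds an index, so that there are at most $2n+1$ rounds. At the beginning of a round, $b_\nu=0$ for $\nu\in\Lambda$. Finally, with $b^2(T):=\sum_{\nu\in T}\langle r,\Psi_\nu\rangle_m^2$, we have
\begin{equation}
\label{knapsack}
 w(S)\le2K
 \quad\text{and}\quad
 A\ge b^2(T)\ \text{ for all $T\subseteq\cand$ with $w(T)\le K$}.
\end{equation}
The first bound follows from $w_\nu\le K$. For the second one, we may assume $w(S)\ge K$. If $\tau$ is the smallest ratio $b_\nu^2/w_\nu$ in $S$, then
\[
 b^2(T\setminus S)\le\tau\,w(T\setminus S)\le\tau\,w(S\setminus T)\le b^2(S\setminus T).
\]

\subsection{Near-best approximation for stable samples}
\label{S:nearbest}

Our main result is deterministic and holds for arbitrary data.

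\begin{theorem}[Near-best selection]
\label{T:main}
If the sample is $(4K,\delta)$-stable with $\delta\le\sqrt\eps/110$, then Algorithm~\ref{A:select} returns a lower set $\Lambda$ with
\begin{equation*}
 \#\Lambda\le(1+\eps)n
 \quad\text{and}\quad
 E(\Lambda)\le\frac{1152}{\eps}\,\sigma_n.
\end{equation*}
It performs at most $2n$ requests and $2n+1$ rounds. Each round involves one least-squares problem with at most $2n$ unknowns, one matrix-vector product of size $\#H\times m$, and the sorting of $\#H$ numbers.
\end{theorem}

The bounds on sample size and cost stated in \S\ref{S:intro} follow with \eqref{cardH}, \eqref{samples}, and Example~\ref{E:bases}.

\begin{remark}[Error in $L^2$]
\label{R:L2}
Let $u\in L^2(\rho)$ and let $\Ls\in\Low_n$ and $v^\star\in\Poly_{\Ls}$ realize
\begin{equation*}
 \cs_n:=\min_{\Lambda\in\Low_n}\min_{v\in\Poly_\Lambda}\|u-v\|^2.
\end{equation*}
For an independent sample, Markov's inequality shows that
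\begin{equation}
\label{markov}
 E(\Ls)\le\|u-v^\star\|_m^2\le16\,\cs_n
\end{equation}
with probability at least $15/16$. If this and $(4K,\delta)$-stability hold, then \eqref{equiv} gives, for every $\Lambda\in\Low_{2n}$ contained in $H$,
\begin{equation}
\label{L2}
 \|v^\star-\Pi_\Lambda u\|\le\sqrt{2E(\Lambda)}+6\sqrt{\cs_n},
 \qquad
 \|u-\Pi_\Lambda u\|\le\sqrt{2E(\Lambda)}+7\sqrt{\cs_n}.
\end{equation}
The output in Theorem~\ref{T:main} thus satisfies $\|u-\Pi_\Lambda u\|\le200\sqrt{\cs_n/\eps}$.
\end{remark}

The proof of Theorem~\ref{T:main} rests on three lemmas. The first one concerns fixed gains. Its two inequalities play the roles of the upper and the lower bound in \cite[\S2.3]{BFV}.

\begin{lemma}[Accounting of requests]
\label{L:requests}
Let $\Lambda^0\subset\Lambda^1\subset\dots\subset\Lambda^{j+1}$ arise by successive requests from a finite lower set $\Lambda^0$ and $\pi=0$, and let $t_j$ be the maximal indicator outside $\Lambda^j$ just before the last request. Then every finite lower set $\Lambda'$ satisfies
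\begin{subequations}
\begin{gather}
\label{req-upper}
 a(\Lambda'\setminus\Lambda^j)\le t_j\,\#(\Lambda'\setminus\Lambda^0),
\\
\label{req-lower}
 t_j\,\#\big(\Lambda^{j+1}\setminus(\Lambda^0\cup\Lambda')\big)\le\rest(\Lambda').
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
As $\Lambda'$ is lower, a request by an element of $\Lambda'$ adds an element of $\Lambda'$. After $j$ requests, we thus have $\sum_{\nu\in\Lambda'}\pi_\nu\le\#\big((\Lambda'\cap\Lambda^j)\setminus\Lambda^0\big)$. Summing $a_\nu\le t_j(1+\pi_\nu)$ over $\Lambda'\setminus\Lambda^j$ yields \eqref{req-upper}.

For the same reason, every element of $\Lambda^{j+1}\setminus(\Lambda^0\cup\Lambda')$ was requested by some $\nu\notin\Lambda'$. Indicators never increase, so that $t_0\ge\dots\ge t_j$. If $\nu$ made $p\ge1$ of the $j+1$ requests, its indicator at the last of them was $a_\nu/p\ge t_j$. Summing $t_jp\le a_\nu$ over $\nu\notin\Lambda'$ yields \eqref{req-lower}.
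\end{proof}

In the next two lemmas, the sample is as in Theorem~\ref{T:main}, $\Ls\in\Low_n$ is arbitrary, and each round may use any candidate set $\cand\subseteq H$. This freedom is exploited in \S\ref{S:poly}.

\begin{lemma}[Gains and errors]
\label{L:round}
Consider a round that begins with $\Lambda$ and write $E:=E(\Lambda)$.
\begin{itemize}
\item[(a)] We have $b^2(\Ls\setminus\Lambda)\ge(1-\delta)\big(E-E(\Ls)\big)$.
\item[(b)] If $\Lambda\subseteq\Lambda'\subseteq\Lambda\cup\Ls$, then $\rest(\Lambda')\le3E(\Lambda')+4\delta^2E$.
\item[(c)] If the round is completed and ends with $\Lambda^+$, then $E(\Lambda^+)\le\frac{11}{12}E$.
\item[(d)] If $E(\Ls)\le E$, then $E(\Lambda\cap\Ls)\le20E$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $U:=\Lambda\cup\Ls\cup S$ has weight at most $4K$, so that \eqref{stable}--\eqref{bessel} apply to all its subsets.

(a) We have $E-E(\Ls)\le E-E(\Lambda\cup\Ls)=\|\Pi_{\Lambda\cup\Ls}r\|_m^2$. Now use \eqref{bessel} and $b_\nu=0$ on $\Lambda$.

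(b) Split $r=(u-\Pi_{\Lambda'}u)+q$ with $q:=\Pi_{\Lambda'}r$, and note $\|q\|^2\le2\|q\|_m^2\le2E$. For $\nu\in S\setminus\Lambda'$, the number $\langle q,\Psi_\nu\rangle_m$ is an entry of $G_U-I$ applied to the coefficient vector of $q$. Hence
\begin{equation*}
 \rest(\Lambda')=b^2(S\setminus\Lambda')
 \le2(1+\delta)E(\Lambda')+2\delta^2\|q\|^2
 \le3E(\Lambda')+4\delta^2E.
\end{equation*}

(c) By \eqref{bessel} for $\Lambda^+$, the end of the inner loop, and the gain test,
\begin{equation*}
 E-E(\Lambda^+)=\|\Pi_{\Lambda^+}r\|_m^2\ge\tfrac23\,a(\Lambda^+)\ge\tfrac13A\ge\tfrac1{12}E.
\end{equation*}

(d) Let $v$ be the part of the expansion of $\Pi_{\Ls}u$ with indices outside $\Lambda$. Then
\begin{equation*}
 \|v\|_m\le\sqrt{3/2}\,\|\Pi_{\Ls}u-\Pi_\Lambda u\|
 \le\sqrt3\,\|\Pi_{\Ls}u-\Pi_\Lambda u\|_m\le2\sqrt{3E}.
\end{equation*}
Since $\Pi_{\Ls}u-v\in\Poly_{\Lambda\cap\Ls}$, we get $E(\Lambda\cap\Ls)\le(1+2\sqrt3)^2E\le20E$.
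\end{proof}

Owing to the term $4\delta^2E$ in (b), every round may add useless indices, and there may be about $n$ rounds. We therefore charge the waste of a round to the useful indices added in the next few rounds. Related counting arguments appear in the analysis of orthogonal matching pursuit \cite{Zh,CDD} and of bulk marking \cite{St}.

\begin{lemma}[Bound for the size]
\label{L:size}
Let $\Lambda_i$ be the set at the beginning of round $i$ and $E_i:=E(\Lambda_i)$. If $E_I>1152\,E(\Ls)/\eps$, then the size test does not stop the algorithm in round $I$.
\end{lemma}

\begin{proof}
We may assume that round $I$ passes the gain test. Let its inner loop run to the end without the size test. It suffices to show that rounds $1,\dots,I$ then add at most $\eps n$ indices outside $\Ls$.

For $i\le I$, choose a lower set $\Lambda_i'$ with
\begin{equation}
\label{competitor}
 \Lambda_i\subseteq\Lambda_i'\subseteq\Lambda_i\cup\Ls
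 \quad\text{and}\quad
 E(\Lambda_i')\le E_i/96
\end{equation}
such that $n_i:=\#(\Lambda_i'\setminus\Lambda_i)$ is minimal. The set $\Lambda_i\cup\Ls$ satisfies \eqref{competitor}, and so
\[
 n_i\le\#(\Ls\setminus\Lambda_i)\le n.
\]
If $i+90\le I$, then $\Lambda_i\cup(\Lambda_{i+90}\cap\Ls)$ satisfies \eqref{competitor}, too: by Lemma~\ref{L:round}(c,d), its error is at most $20(11/12)^{90}E_i\le E_i/96$. In this case,
\[
 n_i\le\#\big(\Ls\cap(\Lambda_{i+90}\setminus\Lambda_i)\big).
\]
Let $i\le I$ run through a residue class modulo $90$, using the first bound for its largest member and the second one for all others. The subsets of $\Ls$ that occur are pairwise disjoint. Consequently,
\begin{equation}
\label{sum-ni}
 \sum_{i=1}^In_i\le90\,n.
\end{equation}

Next, consider the last request of round $i$. Let $\Lambda$ be the set just before it and $t$ the indicator of the marked index. Lemma~\ref{L:round}(b) and the gain test give
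\[
 \rest(\Lambda_i')\le E_i/32+4\delta^2E_i\le E_i/16\le A/4,
\]
while $\rest(\Lambda)>A/2$. Thus \eqref{req-upper} implies
\begin{equation*}
 t\,n_i\ge a(\Lambda_i'\setminus\Lambda)\ge\rest(\Lambda)-\rest(\Lambda_i')\ge A/4\ge E_i/16.
\end{equation*}
We now apply \eqref{req-lower} and Lemma~\ref{L:round}(b) with $\Lambda'=\Lambda_i\cup\Ls$. They show that the number of indices outside $\Ls$ added in round $i$ is at most
\begin{equation*}
 \frac{3E(\Ls)+4\delta^2E_i}{t}
 \le48\,n\,\frac{E(\Ls)}{E_i}+64\,\delta^2n_i.
\end{equation*}
Lemma~\ref{L:round}(c) yields $\sum_{i\le I}1/E_i\le12/E_I$. In view of \eqref{sum-ni}, the total is therefore at most
\begin{equation*}
 576\,n\,\frac{E(\Ls)}{E_I}+5760\,\delta^2n\le\frac{\eps n}2+\frac{\eps n}2.
 \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Only the error bound remains to be shown. Choose $\Ls\in\Low_n$ with $E(\Ls)=\sigma_n$, let $I$ be the round in which the algorithm stops, and suppose that $E_I>1152\,\sigma_n/\eps$. Then $E_I>0$, and \eqref{knapsack} and Lemma~\ref{L:round}(a) give
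\begin{equation*}
 A\ge b^2(\Ls\setminus\Lambda_I)\ge\tfrac12(E_I-\sigma_n)\ge\tfrac14E_I.
\end{equation*}
So the gain test does not stop the algorithm, and by Lemma~\ref{L:size} neither does the size test. This contradiction proves $E(\Lambda)\le E_I\le1152\,\sigma_n/\eps$.
\end{proof}

Once the error is of the order of $\sigma_n$, a single set of gains is accurate enough for a whole selection. A second pass then removes the large constant and recovers, up to $1+C\delta$, the factor known from tree approximation \cite{Bi,BFV}.

\begin{corollary}[Improved constant]
\label{C:sharp}
Let the sample be $(4K/\delta,\delta)$-stable with $\delta\le1/110$. Then Algorithm~\ref{A:select}, followed by one more computation of correlations and at most $n$ requests, yields $\Lambda\in\Low_n$ with
\begin{equation*}
 E(\Lambda)\le(1+C\delta)\min_{0\le l\le n}\frac{n+1}{n+1-l}\,\sigma_l.
\end{equation*}
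\end{corollary}

\begin{proof}
Let $\Lambda_0$ be the output for $\eps=1$, $p:=\Pi_{\Lambda_0}u$, and $E_0:=E(\Lambda_0)\le1152\,\sigma_n$. Compute $b_\nu$, $\nu\in H$, for $r=u-p$, and form $S$ as in line~\ref{l:S} with $K/\delta$ in place of $K$. Put $z_\nu:=p_\nu+b_\nu$, where $p_\nu$ are the coefficients of $p$. Take the gains $a_\nu:=z_\nu^2$ on $S\cup\Lambda_0$ and zero elsewhere. Let $\Lambda$ result from $n$ requests, starting from the empty set and $\pi=0$ and stopping earlier if $\rest(\Lambda)=0$.

Fix $l\le n$ and $\Ls\in\Low_l$ with $E(\Ls)=\sigma_l$. Lemma~\ref{L:requests} with $j=n$ gives
\begin{equation*}
 \rest(\Lambda)\le\rest(\Ls)+l\,t_n\le Q\,\rest(\Ls),
 \qquad Q:=\frac{n+1}{n+1-l},
\end{equation*}
and the resulting bound is trivial if $\rest(\Lambda)=0$. The set $T:=S\cup\Lambda_0\cup\Ls$ has weight at most $4K/\delta$. Hence $R:=(1+\delta)E_0-b^2(T)\ge0$ by \eqref{bessel}, and the choice of $S$ implies $b^2(\Ls\setminus S)\le\delta\,b^2(S)\le2\delta E_0$.

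For $v\in\Poly_T$, set $D(v):=\sum_{\nu\in T}(z_\nu-v_\nu)^2$. Expanding squares shows
\begin{equation*}
 \|u-v\|_m^2=E_0-b^2(T)+D(v)+\|v-p\|_m^2-\|v-p\|^2.
\end{equation*}
Since $\|v-p\|^2\le2D(v)+2b^2(T)\le2D(v)+4E_0$, it follows that
\begin{equation}
\label{model}
 \big|\,\|u-v\|_m^2-R-D(v)\big|\le2\delta D(v)+5\delta E_0.
\end{equation}
Let $v':=\Pi_{\Ls}u$ and $v:=\sum_{\nu\in\Lambda\cap(S\cup\Lambda_0)}z_\nu\Psi_\nu$. Then $\rest(\Ls)\le D(v')$, and so
\begin{equation*}
 D(v)\le\rest(\Lambda)+b^2(\Ls\setminus S)\le QD(v')+2\delta E_0.
\end{equation*}
Using \eqref{model} for $v$ and for $v'$, we conclude
\begin{equation*}
 E(\Lambda)\le(1+2\delta)\Big(Q\,\frac{\sigma_l+5\delta E_0}{1-2\delta}+2\delta E_0\Big)+5\delta E_0
 \le(1+C\delta)\,Q\,\sigma_l.
 \qedhere
\end{equation*}
\end{proof}

\section{The cost of selection in high dimension}
\label{S:cost}

In the settings of Example~\ref{E:bases}, all steps of Algorithm~\ref{A:select} have polynomial cost except for the sweep through $H$, which costs $d^{O(\log n)}$ if $n\le d$. Whether the sweep can be avoided depends on the access to $u$.

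\subsection{Independent samples and noisy parities}
\label{S:parity}

In the \emph{sparse noisy parity problem} with noise rate $\vartheta\in(0,\frac12)$, one has to find a hidden set $J\subseteq\{1,\dots,d\}$ of size $k$ from independent examples $(x,\xi\prod_{j\in J}x_j)$. Here $x$ is uniform in $\{\pm1\}^d$ and $\xi$ is an independent sign that equals $-1$ with probability $\vartheta$. For fixed $\vartheta$ and $k=O(\log d)$, the known algorithms cost $d^{\Omega(k)}$, cf.\ \cite{Va}, and it is conjectured that $d^{o(k)}$ is impossible. The following reduction does not depend on this conjecture. It lifts signs to continuous variables as in Klivans and Kothari \cite{KK}.

\begin{theorem}[Reduction from noisy parities]
\label{T:parity}
Consider either measure of Example~\ref{E:bases}, let $C_1\ge1$, and set $\vartheta:=1/(5500\,C_1)$. There is an integer $\kappa=\kappa(C_1)\ge2$ with the following property. Let $1\le k\le d$, $n=\kappa^k$, and $N\ge n$, and let $m$ satisfy \eqref{samples} with $H=H_N$, $W=2K_N$, $\delta=\frac12$, and $\beta=\frac1{16}$.

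Suppose that an algorithm receives $m$ independent points with law $\rho$ and the values of $u$ there, and that, for every bounded measurable $u$, it returns with probability at least $\frac34$ a set $\Lambda\in\Low_N$ with $E(\Lambda)\le C_1\sigma_n$. Then one call of it and a number of operations polynomial in $m$, $N$, and $d$ find $J$ from $m$ examples with probability at least $\frac58$.
\end{theorem}

Under the conjecture, no algorithm therefore achieves \eqref{goal} on such samples at cost $d^{o(\log n)}$ for all $n\le d$, even if it may use polynomially many indices instead of $C_2n$. In this conditional sense, the cost of Algorithm~\ref{A:select} is optimal up to a constant in the exponent.

\begin{proof}
We first approximate $\chi(y):=\prod_{j\in J}\operatorname{sign}y_j$ on a small lower set. The coefficients $s_i$ of the sign function vanish for even $i$. For odd $i$, we have $s_i^2=8/(\pi i)^2$ in the Chebyshev case. In the Legendre case, $s_i=(P_{i-1}(0)-P_{i+1}(0))/\sqrt{2i+1}$ with the classical Legendre polynomials, which satisfy $P_i(0)=O(i^{-1/2})$. In both cases, $h:=\sum_is_i^2\ln(i+1)$ is finite.

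The squared coefficients of $\chi$ form a probability distribution on the indices with support $J$, under which $\sum_j\ln(\nu_j+1)$ has mean $kh$. By Markov's inequality, the $L^2$-projection $v$ of $\chi$ for the lower set
\begin{equation*}
 \Ls:=\Big\{\nu\;\Big|\;\operatorname{supp}\nu\subseteq J,\ \prod_j(\nu_j+1)\le e^{kh/\vartheta}\Big\}
\end{equation*}
satisfies $\|\chi-v\|^2\le\vartheta$. Moreover, with $\kappa:=\lceil2e^{2h/\vartheta}\rceil$,
\begin{equation*}
 \#\Ls\le e^{2kh/\vartheta}\sum_{\operatorname{supp}\nu\subseteq J}\prod_j(\nu_j+1)^{-2}\le\kappa^k.
\end{equation*}

Given an example, draw $t$ from $\rho$ and set $y_j:=x_j|t_j|$. This produces independent points $y^i$ with law $\rho$ and data $\xi_i\chi(y^i)$, which we denote by $u$ and pass to the algorithm. It succeeds on these data with probability at least $\frac34$. To see this, split $[-1,1]^d$ into $M$ cells of equal measure and multiply $\chi$ on each cell by an independent copy of $\xi$. The hypothesis applies to every realization of this function. The law of its sampled data differs from that of ours by at most $m^2/M$ in total variation, and $M$ is arbitrary.

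The expectation of $\|u-v\|_m^2$ is at most $2(4\vartheta+\vartheta)$. So, with probability at least $\frac34-\frac1{16}-\frac1{16}$, the algorithm succeeds, the sample is stable, and $\sigma_n\le\|u-v\|_m^2\le160\,\vartheta$. Then $p:=\Pi_\Lambda u$ satisfies
\begin{equation*}
 \|\chi-p\|\le\sqrt\vartheta+\sqrt2\,\big(\|u-v\|_m+\|u-p\|_m\big)\le37\sqrt{C_1\vartheta}<\tfrac12.
\end{equation*}
Let $p_J$ be the part of $p$ whose indices have support exactly $J$. By orthogonality, $\|\chi-p_J\|$ and $\|p-p_J\|$ are both smaller than $\frac12$, so that $\|p_J\|>\frac12>\|p-p_J\|$. Thus we find $J$ by grouping the terms of $p$ by their supports and taking the group of largest norm.
\end{proof}

\subsection{Polynomial cost with additional evaluations}
\label{S:poly}

We now allow the algorithm to evaluate $u$ at points of its choice, and we measure the error in $L^2(\rho)$ as in Remark~\ref{R:L2}.

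\begin{theorem}[Near-best selection at polynomial cost]
\label{T:poly}
A randomized variant of Algorithm~\ref{A:select} returns, for every $u\in L^2(\rho)$, a lower set $\Lambda$ with $\#\Lambda\le(1+\eps)n$ such that
\begin{equation*}
 \|u-\Pi_\Lambda u\|\le200\sqrt{\cs_n/\eps}
\end{equation*}
with probability at least $\frac34$. It evaluates $u$ at most $C\eps^{-1}K\log^7(dK)$ times, and its cost is polynomial in $d$, $K$, and $1/\eps$.
\end{theorem}

The error bound has no additive term, and the cost does not depend on $\|u\|^2/\cs_n$. For comparison, the sublinear-time method of Choi, Iwen, and Volkmer \cite[Theorem~1]{CIV} works with one grid for all functions. However, its number of evaluations is cubic in the sparsity, and its error bound contains an $\ell^1$-tail and a truncation error in the maximum norm.

The variant replaces $\cand=H$ by a short list. We construct it by a prefix search in the manner of Goldreich and Levin \cite{GL} and Kushilevitz and Mansour \cite{KM}, combined with color coding \cite{AYZ} and multilevel Monte Carlo for nested expectations \cite{Gi}. For $r\in L^2(\rho)$, write $r_\nu:=\int r\Psi_\nu\,d\rho$.

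\begin{lemma}[Locating large coefficients]
\label{L:locate}
Given $k\in\N$ and $\beta\in(0,1)$, a randomized procedure with at most $Ck\log^6(2dnk/\beta)$ evaluations of $r$ returns a list $\cand\subseteq H$ that contains, with probability at least $1-\beta$, all $\nu\in H$ with
\begin{equation}
\label{large}
 r_\nu^2>w_\nu\|r\|^2/k.
\end{equation}
Its cost is polynomial in $d$, $n$, $k$, and $\log(1/\beta)$.
\end{lemma}

\begin{proof}
We may assume $\|r\|>0$ and set $\tau:=\|r\|/(3\sqrt k)$; the procedure does not use this number. Given a set $J$ of coordinates, write $y=(x,z)$ with $x=(y_j)_{j\in J}$. For $\alpha$ supported in $J$, define
\begin{equation*}
 h_J(\alpha):=w_\alpha^{-1/2}\int\Big|\int r(x,z)\Psi_\alpha(x)\,d\rho(x)\Big|\,d\rho(z).
\end{equation*}
Jensen's and Bessel's inequalities give the first of the following bounds. The second one holds if $\nu$ agrees with $\alpha$ on $J$, because then $\Psi_\nu=\Psi_\alpha\Psi_{\nu-\alpha}$ and $w_\nu=w_\alpha w_{\nu-\alpha}$:
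\begin{equation}
\label{h-props}
 \sum_\alpha h_J(\alpha)^2\le\|r\|^2=9k\tau^2,
 \qquad
 |r_\nu|\le\sqrt{w_\nu}\,h_J(\alpha).
\end{equation}

\emph{Step 1: estimating $h_J$.} Draw $z,x^1,x^2,\dots$ independently and put
\begin{equation*}
 M_l:=2^{-l}\sum_{i=1}^{2^l}w_\alpha^{-1/2}r(x^i,z)\Psi_\alpha(x^i),
 \qquad Y_0:=|M_0|,\qquad Y_l:=|M_l|-|M_{l-1}|.
\end{equation*}
Given $z$, the summands are independent and identically distributed, and their conditional variance has mean at most $\|r\|^2$. For $l\ge1$, $M_l-M_{l-1}$ is half the difference of two conditionally independent copies of $M_{l-1}$. Hence, for all $l\ge0$,
\begin{equation*}
 \mathbb E\,Y_l^2\le2^{-l}\|r\|^2
 \quad\text{and}\quad
 \big(\mathbb E|M_l|-h_J(\alpha)\big)^2\le2^{-l}\|r\|^2.
\end{equation*}
For $l=0,\dots,L$, average $2^{L-l}$ copies of $Y_l$, all independent, and add these averages. The result has mean $\mathbb E|M_L|$, and its mean square deviation from $h_J(\alpha)$ is at most $(L+2)2^{-L}\|r\|^2$. Take the smallest $L$ with $(L+2)2^{-L}\le1/(36k)$. The deviation is then at most $\tau$ with probability at least $\frac34$, and we need $(L+1)2^L\le Ck\log^2(2k)$ evaluations. The median of $C\log(1/\beta')$ repetitions fails with probability at most $\beta'$. The same evaluations serve all $\alpha$.

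\emph{Step 2: one search.} Let $s:=\lfloor\log_2n\rfloor$. Color the coordinates independently and uniformly with $1,\dots,s^2$, and let $J_c$ consist of those with color at most $c$. Start from $\cand_0:=\{0\}$. At stage $c=1,\dots,s^2$, consider all indices in $H$ that arise from an element of $\cand_{c-1}$ by changing at most one entry, which must have color $c$. There are at most $9kdn$ of them. Estimate $h_{J_c}$ for these indices with new evaluations, and let $\cand_c$ consist of the $9k$ with the largest estimates, or of all if there are fewer.

Suppose that all estimates are accurate to $\tau$, that $\nu\in H$ satisfies \eqref{large}, and that the coordinates in its support have distinct colors. We claim that $\cand_c$ contains the restriction $\alpha$ of $\nu$ to $J_c$. By induction, $\alpha$ is considered at stage $c$. By \eqref{h-props}, $h_{J_c}(\alpha)>3\tau$, so that its estimate exceeds $2\tau$. Every index with such an estimate has $h_{J_c}>\tau$, and by \eqref{h-props} there are at most $9k$ of these. So $\alpha$ is kept, and in particular $\nu\in\cand_{s^2}$.

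\emph{Step 3: repetition.} At most $k$ indices satisfy \eqref{large}. Each of them has at most $s$ nonzero entries, which receive distinct colors with probability at least $\frac12$. We return the union of the final lists of $R:=\lceil\log_2(2k/\beta)\rceil$ independent searches with $\beta':=\beta/(18Rs^2kdn)$. The colorings and the estimates then fail with probability at most $\beta/2$ each. The number of evaluations is at most $CRs^2\log(1/\beta')\,k\log^2(2k)$, and each is processed for at most $9kdn$ indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
Set $\delta:=\sqrt\eps/110$, $B:=2^{11}K\ln(32n)$, and $\beta:=1/(8B)$. Draw an independent sample that is $(4K,\delta)$-stable with probability at least $\frac{15}{16}$. By \eqref{cardH} and \eqref{samples}, $C\eps^{-1}K\log^5(dK)$ points suffice.

We modify lines \ref{l:cand}--\ref{l:gain} of Algorithm~\ref{A:select}. In each round, they are repeated for $k=1,2,4,\dots$ until $A\ge E(\Lambda)/4$, where $\cand$ is the list of Lemma~\ref{L:locate} for $r=u-\Pi_\Lambda u$, computed with new random points. If the next call would make the sum of all values of $k$, over all rounds, exceed $B$, we return $\Lambda$. The bounds on evaluations and cost follow from Lemma~\ref{L:locate}.

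Take $\Ls$ and $v^\star$ from Remark~\ref{R:L2}. There are at most $B$ calls. Thus, with probability at least $1-\frac1{16}-\frac1{16}-\frac18$, the sample is stable, \eqref{markov} holds, and all calls succeed. We assume this and say that a round is \emph{early} if it begins with
\[
 E:=E(\Lambda)>16\cdot1152\,\cs_n/\eps.
\]
In view of \eqref{L2}, it suffices to show that the algorithm does not stop in an early round. Lemma~\ref{L:size} rules out the size test, so that only the budget $B$ has to be checked.

Consider an early round and put $q:=v^\star-\Pi_\Lambda u$. By \eqref{L2}, both $\|q\|$ and $\|r\|$ are at most $2\sqrt E$. For $\nu\in\Ls\setminus\Lambda$, we have $q_\nu=r_\nu=u_\nu$ and therefore
\begin{equation*}
 b_\nu-u_\nu=\langle u-v^\star,\Psi_\nu\rangle_m+\big(\langle q,\Psi_\nu\rangle_m-q_\nu\big).
\end{equation*}
By \eqref{stable}, \eqref{bessel}, and \eqref{markov}, the Euclidean norm of these differences is at most $\sqrt{24\,\cs_n}+2\delta\sqrt E\le\sqrt E/16$. Hence, for $T\subseteq\Ls\setminus\Lambda$,
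\begin{equation}
\label{missed}
 \sum_{\nu\in T}u_\nu^2\le\frac E4
 \quad\Longrightarrow\quad
 b^2(T)\le\frac E3.
\end{equation}
On the other hand, Lemma~\ref{L:round}(a) gives $b^2(\Ls\setminus\Lambda)\ge2E/3$. In particular, the set
\begin{equation*}
 Z:=\{\nu\in\Ls\setminus\Lambda\mid u_\nu^2\ge E/(8n)\}
\end{equation*}
is not empty. If $k\ge32\,w(Z)$, then $T:=\Ls\setminus(\Lambda\cup\cand)$ satisfies
\begin{equation*}
 \sum_{\nu\in T}u_\nu^2\le\frac E8+\frac{w(Z)\|r\|^2}{k}\le\frac E4,
\end{equation*}
and \eqref{knapsack} and \eqref{missed} yield $A\ge b^2(\Ls\cap\cand)\ge E/3$. Consequently, the values of $k$ needed in this round add up to at most $128\,w(Z)$.

It remains to sum over the early rounds, which form an initial segment of all rounds. If $\nu$ belongs to the sets $Z$ of rounds $i<i'$, then Lemma~\ref{L:round}(c) gives
\begin{equation*}
 \frac{E_i}{8n}\le u_\nu^2\le4E_{i'}\le4\Big(\frac{11}{12}\Big)^{i'-i}E_i,
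\end{equation*}
whence $i'-i\le12\ln(32n)$. So each $\nu\in\Ls$ is counted at most $13\ln(32n)$ times, and the early rounds need a budget of at most $128\cdot13\ln(32n)\,w(\Ls)\le B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDM} B.~Adcock, S.~Brugiapaglia, N.~Dexter, and S.~Moraga, \emph{On efficient algorithms for computing near-best polynomial approximations to high-dimensional, Hilbert-valued functions from limited samples}, Mem. Eur. Math. Soc. 13, EMS Press, 2024; arXiv:2203.13908.

\bibitem{ABG} B.~Adcock, S.~Brugiapaglia, and A.~Gupta, \emph{The devil in the (de)tails: an improved recovery guarantee for sparse approximation}, arXiv:2606.26459.

\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick, \emph{Color-coding}, J. ACM, 42 (1995).

\bibitem{Bi} P.~Binev, \emph{Tree approximation for $hp$-adaptivity}, SIAM J. Numer. Anal., 56 (2018).

\bibitem{BD} P.~Binev and R.~DeVore, \emph{Fast computation in adaptive tree approximation}, Numer. Math., 97 (2004).

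\bibitem{BFV} P.~Binev, F.~Fierro, and A.~Veeser, \emph{Near-best adaptive approximation on conforming meshes}, arXiv:1912.13437.

\bibitem{CCS} A.~Chkifa, A.~Cohen, and C.~Schwab, \emph{High-dimensional adaptive sparse polynomial interpolation and applications to parametric PDEs}, Found. Comput. Math., 14 (2014).

\bibitem{CDTW} A.~Chkifa, N.~Dexter, H.~Tran, and C.~G. Webster, \emph{Polynomial approximation via compressed sensing of high-dimensional functions on lower sets}, Math. Comp., 87 (2018).

\bibitem{CIV} B.~Choi, M.~Iwen, and T.~Volkmer, \emph{Sparse harmonic transforms II: best $s$-term approximation guarantees for bounded orthonormal product bases in sublinear-time}, Numer. Math., 148 (2021); arXiv:1909.09564.

\bibitem{CDD} A.~Cohen, W.~Dahmen, and R.~DeVore, \emph{Orthogonal matching pursuit under the restricted isometry property}, Constr. Approx., 45 (2017).

\bibitem{CD} A.~Cohen and R.~DeVore, \emph{Approximation of high-dimensional parametric PDEs}, Acta Numer., 24 (2015).

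\bibitem{CMN} A.~Cohen, G.~Migliorati, and F.~Nobile, \emph{Discrete least-squares approximations over optimized downward closed polynomial spaces in arbitrary dimension}, Constr. Approx., 45 (2017); arXiv:1610.07315.

\bibitem{GG} T.~Gerstner and M.~Griebel, \emph{Dimension-adaptive tensor-product quadrature}, Computing, 71 (2003).

\bibitem{Gi} M.~B. Giles, \emph{Multilevel Monte Carlo methods}, Acta Numer., 24 (2015).

\bibitem{GL} O.~Goldreich and L.~A. Levin, \emph{A hard-core predicate for all one-way functions}, Proc. 21st ACM STOC, 1989.

\bibitem{KK} A.~Klivans and P.~Kothari, \emph{Embedding hard learning problems into Gaussian space}, Proc. APPROX/RANDOM, 2014.

\bibitem{KU} D.~Krieg and M.~Ullrich, \emph{Approximation of functions: optimal sampling and complexity}, arXiv:2602.02066.

\bibitem{KM} E.~Kushilevitz and Y.~Mansour, \emph{Learning decision trees using the Fourier spectrum}, SIAM J. Comput., 22 (1993).

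\bibitem{Mig} G.~Migliorati, \emph{Adaptive approximation by optimal weighted least-squares methods}, SIAM J. Numer. Anal., 57 (2019).

\bibitem{RW} H.~Rauhut and R.~Ward, \emph{Interpolation via weighted $\ell_1$ minimization}, Appl. Comput. Harmon. Anal., 40 (2016).

\bibitem{St} R.~Stevenson, \emph{Optimality of a standard adaptive finite element method}, Found. Comput. Math., 7 (2007).

\bibitem{Va} G.~Valiant, \emph{Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem}, J. ACM, 62 (2015).

\bibitem{Zh} T.~Zhang, \emph{Sparse recovery with orthogonal matching pursuit under RIP}, IEEE Trans. Inform. Theory, 57 (2011).

\end{thebibliography}

\end{document}
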